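# Entanglement detection at arbitrary evolution times with three or four measurement settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement generated by many-body dynamics is hard to witness, because the evolved state soon loses any simple structure. Recent witnesses built from evolved stabilizers have been shown numerically to work on up to twelve qubits, generally for limited times. We prove that every pure state of $n$ qubits is the unique ground state of an observable that can be measured in four nonadaptive product bases. Four settings therefore detect its bipartite or genuine multipartite entanglement, for every Hamiltonian, system size, partition and evolution time. From a product initial state, three settings suffice except at isolated times, whereas almost no state of three or more qubits is determined by two. This theorem bounds the number of settings, not the number of copies. For dynamics that conserve magnetization, we also give explicit witnesses that need no classical simulation. They use two Pauli strings for bipartite entanglement and $O(n^2)$ for genuine tripartite entanglement. For the Heisenberg ring, the bipartite violation exceeds a size-independent constant during most of every unit time interval.

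*Introduction.—* Quantum simulators now evolve many qubits under Hamiltonians whose dynamics are hard to follow classically. Confirming that such a device has generated entanglement is a basic benchmark. A standard measure of the effort is the number of local measurement settings, which is $3^n$ for Pauli tomography of $n$ qubits.

Zhang, Wu, Xu and Zhao [1] asked whether polynomially or subexponentially many settings can detect the entanglement of an evolved state. They propagate the stabilizers of the initial state, truncate their Pauli expansions, and obtain an entanglement witness (EW) from a semidefinite program (SDP). Apart from one solvable model, their evidence is numerical, and their tabulated detection times are all below $t=3$.

A constant number of settings is known to suffice for special families, such as GHZ, cluster and Dicke states [2–4]. Almost every pure state can be reconstructed from $2n+1$ product bases [5–7]. Four product bases have been proposed, with numerical support, for states promised to be pure [7], and five bases suffice if they may be entangled [8]. Copy-efficient certification is possible for almost all states [9–11] and, with adaptive measurements, for all states [12], but these protocols draw on a pool of settings that grows with $n$. Li and Zhu [13] verify any state with $2^{n-1}$ adaptive tests and find numerically that two such tests suffice for Haar-random states. We know of no earlier constant bound valid for every state.

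In this work, we prove that four nonadaptive settings always suffice. We then show that a conservation law, present in four of the five models of Ref. [1], gives far smaller witnesses even when every Pauli string is counted separately.

*Preliminaries.—* Divide the qubits into two or more parties. A state is biseparable if it is a mixture of pure states, each a product across some bipartition of the parties. Otherwise it has genuine multipartite entanglement (GME), which for two parties is ordinary entanglement. An EW has nonnegative expectation on all biseparable states.

For a pure state we write $\psi=|\psi\rangle\langle\psi|$ and denote its marginal on a set $B$ by $\rho_B$. If $\alpha$ is its largest squared Schmidt coefficient over bipartitions of the parties, then $\alpha I-\psi$ is an EW [14]. The state has GME exactly when $\alpha<1$. We also write $[k]=\{1,\dots,k\}$ and $Z_B=\prod_{i\in B}Z_i$.

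A *setting* assigns an orthonormal basis to each qubit before the run [2]. An observable is *measurable with $m$ settings* if it is a sum of $m$ Hermitian operators, each diagonal in one such product basis.

Ref. [1] counts Pauli strings, noting that several can share a setting. For arbitrary dynamics this sharing is essential. Suppose an EW contains $m$ nonidentity strings $P$, with target expectations $c_P$. If $\sum_P|c_P|\le1$, then $2^{-n}(I+\sum_Pc_PP)$ is a mixture of the fully separable states $2^{-n}(I\pm P)$ and has the same expectations. Detection thus requires $m>1/\max_P|c_P|$. For Haar-typical states this is $\Omega(2^{n/2}/\sqrt n)$, by Lévy's lemma and a union bound.

*Algorithm to design the EW.—* We seek a Hermitian operator $G$ with
$$
G|\psi\rangle=0,\qquad G\ge I-\psi. \tag{1}
$$
Then
$$
W=G-(1-\alpha)I\ \ge\ \alpha I-\psi \tag{2}
$$
is an EW, and $\langle\psi|W|\psi\rangle=-(1-\alpha)$. The exact stabilizer sum $\frac12\sum_i(I-S_i)$ behind Ref. [1] is one solution of Eq. (1). We construct another that is easier to measure.

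If $|\psi\rangle$ is a tensor product, we treat each factor separately, run their settings in parallel, and add their operators $G$. This preserves Eq. (1). Assume therefore that $|\psi\rangle$ is not a product across any cut of the qubits.

- **Step 1: Order the qubits.** Start with the set $U$ of all qubits. While some $k\in U$ has $\rho_U\ne\rho_{U\setminus k}\otimes I/2$, give it the label $|U|$ and remove it. Let $C$ be the remaining set, $c=|C|$, and $A=\{c+1,\dots,n\}$. Label $C$ by $1,\dots,c$ as in Appendix A.
- **Step 2: Choose frames.** Pick the $Z$ axis of each qubit independently and uniformly at random, and complete it to a Pauli frame $X_i,Y_i,Z_i$.
- **Step 3: Tilt the axes.** For small $\epsilon>0$, define three settings by the eigenbases of
$$
M_i^{(0)}=Z_i,\qquad M_i^{(1)}=Z_i+\epsilon^{n-i}X_i,\qquad M_i^{(2)}=Z_i+\epsilon^{n-i}Y_i. \tag{3}
$$
If $C\ne\emptyset$, add a fourth setting, with real numbers $u,v$ determined in Appendix B:
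$$
M_i^{(3)}=\begin{cases}Z_1+\epsilon^{n-1}(uX_1+vY_1),&i=1,\\ Z_i+\epsilon^{n-i}X_i,&2\le i\le c,\\ Z_i,&i\in A.\end{cases} \tag{4}
$$
- **Step 4: Solve for $G$.** Solve Eq. (1) over the observables measurable with these settings. This is an SDP feasibility problem.

The graded tilts let one setting do the work of $n$. For $B\subseteq[k-1]$, qubit $k$ has the largest tilt in $B\cup\{k\}$, so
$$
\epsilon^{k-n}\Big(\prod_{i\in B\cup\{k\}}M_i^{(1)}-Z_BZ_k\Big)=Z_BX_k+O(\epsilon). \tag{5}
$$
Such limits are familiar from the border rank of tensors [15]. As $\epsilon\to0$, three settings thus give the Bloch vector of every qubit, conditioned on the outcomes of all earlier qubits.

These data fix the state one qubit at a time, along the tree of conditional states also used in Refs. [6, 12]. The induction stops at $C$, where the Bloch vectors vanish, and the fourth setting completes it.

*Analytical results.—* Appendices A and B show that Step 4 succeeds, with probability one, for all sufficiently small $\epsilon$.

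**Theorem 1.** For every $n$-qubit pure state, Eq. (1) has a solution measurable with four settings. If no qubit is maximally mixed, three settings suffice. For $n\ge3$, the states for which two settings suffice have measure zero.

Since $\mathrm{tr}(G\rho)=0$ forces $\rho=\psi$, these settings determine the target among all states, pure or mixed.

**Corollary.** Let $|\psi(t)\rangle=e^{-iHt}|\psi(0)\rangle$, with $H$ arbitrary. At every time, and for every partition across which $|\psi(t)\rangle$ has GME, an EW with four settings detects it. If $|\psi(0)\rangle$ is a product of single-qubit states, three settings suffice except at finitely many times in any bounded interval.

*Proof.* The first claim follows from Eq. (2). For the second, let $S_i$ be the single-qubit stabilizer of the initial state on qubit $i$. The function $\langle\psi(t)|S_i|\psi(t)\rangle$ is analytic and equals $1$ at $t=0$, so its zeros are isolated. Away from them, qubit $i$ is not maximally mixed. ∎

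The settings depend on the state but not on the partition. One data set therefore serves all partitions, including the one into $n$ single qubits.

Theorem 1 does not control other resources. The SDP has exponential size, as in Ref. [1], and the tilts are exponentially fine. The noise tolerance is positive, but we do not bound it or the number of copies. An exponential copy cost is unavoidable in the worst case: for certain superpositions of product states, any nonadaptive single-qubit scheme needs $2^{\Omega(n)}$ copies to distinguish them from the corresponding separable mixtures [12].

*Showcase: Heisenberg-type models.—* A conservation law avoids the SDP and the fine tilts. In the laboratory frame, consider
$$
H=\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j)+H_Z,\qquad |\psi(0)\rangle=|0101\cdots\rangle, \tag{6}
$$
with $H_Z$ diagonal. This covers every model of Ref. [1] except the one with an $X$ field, to which the Corollary still applies.

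The excitation number $N=\sum_i|1\rangle\langle1|_i$ keeps the value $\nu=\lfloor n/2\rfloor$. Let $\Pi$ project onto $N=\nu$, and let $\sigma^+=(\sigma^-)^\dagger=|1\rangle\langle0|$. Within a fixed symmetry sector, local coherences are known to signal entanglement [16, 17]. The following inequality gives a GME version and assumes no symmetry of the laboratory state.

**Theorem 2.** Let $O$ be a product of operators $\sigma^\pm$ on distinct qubits that changes the excitation number of every nonempty proper union of parties. Then every biseparable state satisfies
$$
\langle\Pi\rangle+2|\langle O\rangle|\le1. \tag{7}
$$

Cut the chain into three intervals at the bonds $(a,b)$ and $(b',a')$, with $b\ne b'$ in the middle interval. The operator $O=\sigma_a^+\sigma_b^-\sigma_{b'}^-\sigma_{a'}^+$ changes the three excitation numbers by $(1,-2,1)$, so Theorem 2 applies. Since $(N-\nu)^2\ge I-\Pi$, both signs of
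$$
W_3=(N-\nu)^2\pm(O+O^\dagger) \tag{8}
$$
give tripartite GME witnesses. They need nine Pauli settings and at most $n(n+1)/2+8$ Pauli strings.

For a single cut through the bond $(a,b)$, the anticommutation argument of Ref. [2] gives a witness with two strings:
$$
W_2=I-(-1)^\nu Z^{\otimes n}\pm X_aP_b,\qquad P\in\{X,Y\}. \tag{9}
$$

**Theorem 3.**

(i) Suppose the nonzero couplings $J_{ij}$ include the cut bonds, and are either all positive or drawn independently from a continuous distribution. Then, with suitable signs, $W_2$ (for $P=Y$) and $W_3$ detect $|\psi(t)\rangle$ at all but finitely many times in any bounded interval. In the random case this holds almost surely.

(ii) Let $H=\sum_i\vec\sigma_i\cdot\vec\sigma_{i+1}$ on a ring of even length $n\ge6$, and take $W_2$ with $P=X$ and the plus sign. In every unit time interval, $\langle W_2\rangle<-\delta$ outside a set of measure at most $\kappa\sqrt\delta$. The constant $\kappa$ is independent of $n$, of $\delta>0$, and of the interval.

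In case (ii), $O(\delta^{-2})$ copies suffice, and every state within $\delta/2$ of the target in trace norm is detected.

For comparison, at $n=11$ Ref. [1] reports 1011 to 10906 strings for bipartite detection in its power-law, isotropic and random models, up to times between $0.33$ and $1.34$. For tripartite detection it reports 916 to 2718 strings, up to times of at most $0.56$. Equations (9) and (8) need 2 and at most 74 strings, respectively, and have no final time.

*Outlook.—* The number of settings needed to witness the entanglement of a pure qubit state does not grow with system size or evolution time. For solving Eq. (1), the optimal number is three for almost all states with $n\ge3$, and either three or four in the worst case. We have not settled which, nor whether two settings could always detect GME without determining the state. It also remains open which dynamics allow both a constant number of settings and polynomially many copies for $n$-partite GME.

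## End Matter

*Appendix A: Ordering the qubits.—* Step 1 ensures
$$
\rho_{[k]}\ne\rho_{[k-1]}\otimes I/2\quad(k\in A),\qquad \rho_C=I/2^c. \tag{A1}
$$
The second relation holds because the stopping condition makes every nonidentity Pauli expectation on $C$ vanish. In particular, $C=\emptyset$ if no qubit is maximally mixed.

For a qubit $k\notin B$ and Hermitian single-qubit operators $w=(w_i)_{i\in B}$, define
$$
\vec r_{k,B}(w)=\langle\psi|\,\vec\sigma_k\otimes\bigotimes_{i\in B}w_i\,|\psi\rangle\in\mathbb R^3 .
$$
Let $w^j$ denote the list $w$ with $w_j$ replaced by $I$.

**Lemma 1.** Suppose $|\psi\rangle$ is not a product across any cut. Then $C$ can be labelled so that, for each $2\le k\le c$ and $B=[k-1]\cup A$, there are $j\in A$ and rank-one projectors $w_i$ with
$$
\vec r_{k,B}(w)\times\vec r_{k,B}(w^j)\ne0. \tag{A2}
$$

*Proof.* Choose qubit 1 arbitrarily and add qubits one at a time. Suppose we get stuck with labelled set $C'$ and unlabelled set $C''=C\setminus C'$, both nonempty. We show that $|\psi\rangle$ is then a product.

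By Eq. (A1), $|\psi\rangle=2^{-c/2}\sum_x|x\rangle\otimes V|x\rangle$ for an isometry $V$. For an operator $K$ on $C$, put
$$
\Gamma(K)=2^c\,\mathrm{tr}_C(K\psi)=VK^{\mathsf T}V^\dagger .
$$
Then $\Gamma(K)\Gamma(K')=\Gamma(K'K)$ and $\mathrm{tr}\,\Gamma(K)=\mathrm{tr}\,K$.

Fix $k\in C''$ and write $\vec r=\vec r_{k,C'\cup A}$. This is a nonzero multilinear function, because $\Gamma(X_k)\ne0$. Being stuck means that, for every $j\in A$,
$$
\vec r(w)\times\vec r(w^j)=0 \tag{A3}
$$
whenever all the $w_i$ are rank-one projectors.

*(a) Equation (A3) holds for all Hermitian $w_i$.* We extend it one argument at a time. It is linear in $w_j$, and projectors span the Hermitian matrices.

In any other argument $w_i$, each component has the form $l_1l_2-l_3l_4$ with real linear forms $l_1,\dots,l_4$. A quadratic form that vanishes on all rank-one projectors is a multiple of $\det w_i$. A nonzero multiple is definite on the three-dimensional space of traceless Hermitian matrices. But $l_1l_2-l_3l_4$ vanishes on a nonzero traceless matrix with $l_1=l_3=0$. The multiple is therefore zero.

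*(b) Factorization.* Write $\vec r=\lambda\vec q$, where $\lambda$ is the greatest common divisor of the three real polynomial components. By multilinearity, each $w_i$ enters exactly one of $\lambda$ and $\vec q$, and enters it linearly. Let $T$ be the set of qubits entering $\vec q$.

For $j\in T\cap A$, Eq. (A3) gives $\vec q(w)\times\vec q(w^j)=0$. The components of $\vec q$ have no common factor, so $\vec q(w^j)$ is a polynomial multiple of $\vec q(w)$. It has lower degree in $w_j$, so it vanishes. In operator form, for $\mu=x,y,z$,
$$
\Gamma\Big(\sigma_k^\mu\otimes\bigotimes_{i\in C'}w_i\Big)=Q^\mu(w_{C'\cap T})\otimes\Lambda(w_{C'\setminus T}). \tag{A4}
$$
Here $Q^\mu$ and $\Lambda$ are Hermitian and act on $A\cap T$ and $A\setminus T$, respectively. Because $\vec q(w^j)=0$, no Pauli string in $Q^\mu$ has an identity factor.

*(c) $T\subseteq A$.* Suppose $i\in C'\cap T$. Set the other arguments in $C'$ to $I$, which fixes $\Lambda$.

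The trace of a product of three nonidentity Pauli matrices lies in $\mathrm i\mathbb R$, and $\mathrm{tr}\,\Lambda^3$ is real. So the trace of a product of any three operators $\Gamma(\sigma_k^\mu\otimes w_i)$ lies in $\mathrm i^{|A\cap T|}\mathbb R$. However,
$$
\mathrm{tr}[\Gamma(X_k)\Gamma(Y_k)\Gamma(Z_k)]=-\mathrm i\,2^c,\qquad
\mathrm{tr}[\Gamma(X_kX_i)\Gamma(Y_kY_i)\Gamma(Z_kZ_i)]=-2^c .
$$
One value is imaginary and the other real, a contradiction.

*(d) The state is a product.* Write $T_k$ for $T$. By (c), $Q^\mu$ is independent of $w$. Multiplying two instances of Eq. (A4) gives
$$
\Gamma\Big(\sigma_k^{\mu'}\sigma_k^{\mu}\otimes\bigotimes_{i\in C'}w_i\Big)=Q^\mu Q^{\mu'}\otimes\Lambda(w)\Lambda(I,\dots,I).
$$
The products $\sigma^{\mu'}\sigma^\mu$ span all single-qubit operators. Hence
$$
\rho_{\{k\}\cup C'\cup A}=\rho_{\{k\}\cup T_k}\otimes\rho_{C'\cup(A\setminus T_k)}\qquad(k\in C''). \tag{A5}
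$$
Let $R=\bigcup_{k\in C''}T_k$. The state $\rho_{C'\cup A}$ factorizes across each $T_k$, and therefore across $R$.

Let $S$ denote entropy in bits. Purity and Eq. (A1) give $S(A)=c$ and $S(D|A)=-|D|$ for all $D\subseteq C$. The factorizations then imply
$$
S(k|T_k)=-1,\qquad S(C'|A\setminus R)=-|C'|,\qquad S(R)+S(A\setminus R)=c .
$$
By strong subadditivity, $S(C''|R)\le\sum_{k\in C''}S(k|T_k)=-|C''|$. Adding these relations,
$$
S(C''\cup R)+S\big(C'\cup(A\setminus R)\big)\le c-|C''|-|C'|=0 .
$$
So $|\psi\rangle$ is a product across a nontrivial cut, contrary to assumption. ∎

*Appendix B: Proof of Theorem 1.—* As explained in the main text, we may assume that $|\psi\rangle$ is not a product when constructing $G$.

*Generic axes.* Let $\vec z_i$ be the $Z$ axis of qubit $i$. Given $k$ and $x\in\{0,1\}^{k-1}$, set $w_i=|x_i\rangle\langle x_i|$ for $i<k$. If $k\in C$, also set $w_i=|0\rangle\langle0|$ for $i\in A$. With probability one, all amplitudes of $|\psi\rangle$ are nonzero, and for every $k$ and $x$:

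1. If $k\in A$, then $\vec z_k\times\vec r_{k,[k-1]}(w)\ne0$.
2. If $2\le k\le c$, then $\vec z_k\cdot[\vec r_{k,B}(w)\times\vec r_{k,B}(w^j)]\ne0$, with $B$ and $j$ from Lemma 1.
3. If $k=1\le c$, then $\vec z_1\times\vec r_{1,A}(w)\ne0$.

Indeed, these finitely many quantities are real-analytic functions on a product of spheres. None vanishes identically, by Eq. (A1), Lemma 1 and $\Gamma(X_1)\ne0$, respectively. Their zero sets thus have measure zero. The same argument applies to the squared moduli of the amplitudes.

*The limiting observables.* Let $\mathcal L$ be the real span of the following operators:

- (a) $Z_B$, for all $B\subseteq[n]$.
- (b) $Z_BX_k$ and $Z_BY_k$, for $k\in A$ and $B\subseteq[k-1]$.
- (c) $Z_BX_k$, for $2\le k\le c$ and $B\subseteq[k-1]\cup A$.
- (d) $X_1\otimes|0\cdots0\rangle\langle0\cdots0|_A$ and $Y_1\otimes|0\cdots0\rangle\langle0\cdots0|_A$, if $c\ge1$.

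**Lemma 2.** Let $\Delta$ be Hermitian, with $\mathrm{tr}(\Delta L)=0$ for all $L\in\mathcal L$ and $\langle\phi|\Delta|\phi\rangle\ge0$ for all $|\phi\rangle\perp|\psi\rangle$. Then $\Delta=0$.

*Proof.* For $x\in\{0,1\}^k$, put $|\psi_x\rangle=(|x\rangle\langle x|\otimes I)|\psi\rangle\neq0$. Let $P_k$ project onto the span of these $2^k$ orthogonal vectors. Then $P_n=I$ and $P_0=\psi$. For $x\in\{0,1\}^{k-1}$, let $E_x$ be the plane spanned by $|\psi_{x0}\rangle$ and $|\psi_{x1}\rangle$.

We first show that every Hermitian operator supported on $E_x$ equals $P_kLP_k$ for some $L\in\mathcal L$. Type (a) gives the diagonal ones. For $L=X_k\otimes\bigotimes_iw_i$, with $w$ as above, $P_kLP_k$ is supported on $E_x$ and has zero diagonal. Its off-diagonal entry is fixed by
$$
\langle\psi_{x0}|L|\psi_{x1}\rangle=\tfrac12\big[r^X(w)+\mathrm i\,r^Y(w)\big],
$$
where $r^X$ and $r^Y$ are the components of $\vec r$ transverse to $\vec z_k$.

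In cases 1 and 3 this number is nonzero, and replacing $X_k$ by $Y_k$ multiplies it by $-\mathrm i$. In case 2, the lists $w$ and $w^j$ give two numbers that are linearly independent over $\mathbb R$. In each case the two operators lie in $\mathcal L$, and their real combinations give every off-diagonal entry.

We now prove $\Delta=P_k\Delta P_k$ by downward induction from $k=n$. Suppose it holds for $k$. By the preceding paragraphs, the compression of $\Delta$ to each $E_x$ vanishes.

Let $|\chi_x\rangle\in E_x$ be a unit vector orthogonal to $|\psi_x\rangle$, and hence to $|\psi\rangle$. We have $\langle\chi_x|\Delta|\chi_x\rangle=0$, and $\Delta$ is positive semidefinite on the orthogonal complement of $|\psi\rangle$. Thus $\Delta|\chi_x\rangle=\eta|\psi\rangle$ for some $\eta$. Moreover,
$$
0=\langle\psi_x|\Delta|\chi_x\rangle=\eta\,\langle\psi_x|\psi_x\rangle,
$$
so $\Delta|\chi_x\rangle=0$. Since $P_k-P_{k-1}=\sum_x|\chi_x\rangle\langle\chi_x|$, the claim holds for $k-1$.

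At $k=0$ we find that $\Delta$ is a multiple of $\psi$. It is traceless because $I\in\mathcal L$, so it vanishes. ∎

*A solution in the limit.* Let $\mathcal F=\{F\ge0:F|\psi\rangle=0\}$. The convex cone $\mathcal L+\mathcal F$ contains every Hermitian operator. Otherwise $\mathrm{tr}(\Delta\,\cdot)$ would be nonnegative on it for some $\Delta\ne0$, contradicting Lemma 2. This has two consequences.

First, write $\psi-I=L+F$. Then $G_0=-L=I-\psi+F$ lies in $\mathcal L$ and satisfies Eq. (1).

Second, every Hermitian operator acts on $|\psi\rangle$ as some element of $\mathcal L$ does. Hence $L\mapsto L|\psi\rangle$ maps $\mathcal L$ onto the real vector space $\mathcal E=\{|\phi\rangle:\langle\psi|\phi\rangle\in\mathbb R\}$.

*An exact solution at nonzero tilt.* Let $p$ be a vector of real coefficients for the operators (a)–(d). Take $u,v$ in Eq. (4) to be the two coefficients of type (d). Define $G(\epsilon,p)$ as the combination with coefficients $p$, after replacing each operator of type (b) or (c) by its difference quotient as in Eq. (5). We use $M^{(1)}$ or $M^{(2)}$ for type (b), and $M^{(3)}$ for type (c).

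For $\epsilon\ne0$, the type (d) terms add up to
$$
\epsilon^{1-n}\big(M_1^{(3)}-Z_1\big)\otimes|0\cdots0\rangle\langle0\cdots0|_A .
$$
So $G(\epsilon,p)$ is measurable with the four settings, and with the first three if $C=\emptyset$.

The operator $G(\epsilon,p)$ is Hermitian and polynomial in $(\epsilon,p)$. At $\epsilon=0$ it is the original linear combination, so $G(0,p_0)=G_0$ for some $p_0$. The map
$$
(\epsilon,p)\mapsto G(\epsilon,p)|\psi\rangle\in\mathcal E
$$
vanishes at $(0,p_0)$, and its derivative in $p$ there is onto. By the implicit function theorem, for all small $\epsilon$ there is $p(\epsilon)$ with $G(\epsilon,p(\epsilon))|\psi\rangle=0$, and $p(\epsilon)\to p_0$ as $\epsilon\to0$.

For small $\epsilon>0$, we thus have $\|G(\epsilon,p(\epsilon))-G_0\|\le\frac12$. Both operators annihilate $|\psi\rangle$, so $G(\epsilon,p(\epsilon))\ge\frac12(I-\psi)$. Then $G=2G(\epsilon,p(\epsilon))$ satisfies Eq. (1).

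*Two settings.* The two axes measured on each qubit lie in a plane. Rotate each plane to the $XZ$ plane. Every measurable observable becomes a real matrix, so a nondegenerate ground state is real up to a phase.

Such states are smoothly parametrized by $2n$ angles for the planes and $2^n-1$ parameters for the real vector. All pure states form a manifold of dimension $2(2^n-1)$. For $n\ge3$ we have $2n<2^n-1$, so these states have measure zero. ∎

*Appendix C: Dynamics with conserved magnetization.—*

*Proof of Theorem 2.* By convexity, it suffices to treat a pure product state across a bipartition of the parties. Write $O=O_1\otimes O_2$, and let $p_m$ and $p'_m$ be the distributions of the excitation number on the two sides. We claim that
$$
\sum_mp_m^2+2|\langle O_1\rangle|^2\le1. \tag{C1}
$$
Choose $\theta$ so that $K=e^{\mathrm i\theta}O_1+e^{-\mathrm i\theta}O_1^\dagger$ has $\langle K\rangle=2|\langle O_1\rangle|$. Note that $\|K\|=1$. Let $p=\max_mp_m$. If $p\le\frac12$, both terms in Eq. (C1) are at most $\frac12$.

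If $p>\frac12$, write the state of the first side as $\sqrt p\,|e\rangle+\sqrt{1-p}\,|e'\rangle$. Here $|e\rangle$ is a unit vector in the most likely number sector and $|e'\rangle$ is a unit vector orthogonal to it. By hypothesis $\langle e|K|e\rangle=0$. With $\beta=|\langle e|K|e'\rangle|\le1$, positivity of $I-K$ gives $\langle e'|K|e'\rangle\le1-\beta^2$. Hence
$$
\langle K\rangle\le2\beta\sqrt{p(1-p)}+(1-\beta^2)(1-p)\le2\sqrt{p(1-p)},
$$
because the middle expression is nondecreasing in $\beta\in[0,1]$. Together with $\sum_mp_m^2\le p^2+(1-p)^2$, this proves Eq. (C1).

The same bound holds on the second side. The Cauchy–Schwarz inequality now gives
$$
\langle\Pi\rangle+2|\langle O\rangle|=\sum_mp_mp'_{\nu-m}+2|\langle O_1\rangle||\langle O_2\rangle|\le1. \qquad∎
$$

*Validity of $W_2$.* On each side of the cut, the product of all $Z_i$ anticommutes with the operator $X_a$ or $P_b$ on that side. Their squared expectations therefore sum to at most one. Cauchy–Schwarz gives $|\langle Z^{\otimes n}\rangle|+|\langle X_aP_b\rangle|\le1$ for product states, and convexity extends this to separable states.

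*Proof of Theorem 3(i).* On the target, $\langle W_2\rangle=\pm2\,\mathrm{Im}\langle\sigma_a^+\sigma_b^-\rangle$ and $\langle W_3\rangle=\pm2\,\mathrm{Re}\langle O\rangle$. Both are analytic in $t$, so it suffices to find one nonzero Taylor coefficient of each.

Let $s_i$ be the initial bits. Using $X_iX_j+Y_iY_j=2(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+)$, we obtain
$$
\langle\sigma_a^+\sigma_b^-\rangle=2\mathrm iJ_{ab}(s_b-s_a)\,t+O(t^2).
$$
The coefficient is nonzero because $s_a\ne s_b$.

The operator $O$ flips four bits, so its expansion starts at second order. Only two hopping terms that pair up these four qubits contribute there, and the pairing $(aa')(bb')$ gives zero. Thus
$$
\langle O\rangle=-4t^2\big[J_{ab}J_{a'b'}(s_b-s_a)(s_{b'}-s_{a'})+J_{ab'}J_{a'b}(s_{b'}-s_a)(s_b-s_{a'})\big]+O(t^3).
$$
The bracket equals $J_{ab}J_{a'b'}+J_{ab'}J_{a'b}$ if $s_b=s_{b'}$, and $-J_{ab}J_{a'b'}$ otherwise. It is nonzero for positive couplings, and almost surely nonzero for random ones. ∎

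*Proof of Theorem 3(ii).* Translation by one site, combined with a global spin flip, preserves $H$ and the initial state. All bonds are thus equivalent, and each keeps the energy $-1$. Number conservation gives $\langle X_aX_b\rangle=\langle Y_aY_b\rangle$. With $D=(I+Z_aZ_b)/2$ and $f(t)=\langle D\rangle\ge0$, it follows that
$$
\langle W_2\rangle=\langle X_aX_b\rangle=-f(t).
$$

We have $f''=\langle R\rangle$, where $R=-[H,[H,D]]$ acts on six consecutive qubits and has norm independent of $n$. Let $F$ project these qubits onto their two alternating patterns. A union bound over five bonds gives $\langle I-F\rangle\le5f$.

The operator $R$ flips at most four spins, so it does not connect the two patterns. Its expectation in either pattern is $f''(0)=16$, because each of the two neighboring bonds initially flips with probability $4t^2$ to leading order. Hence $F(R-16)F=0$, and
$$
|f''-16|\le2\|R-16\|\sqrt{5f}.
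$$
So there are absolute constants $\delta_0,\gamma>0$ such that $f''\ge8$ whenever $f\le\delta_0$, and $|f'|\le\gamma$ always.

Take $\delta\le\delta_0/2$, and consider a maximal interval on which $f\le\delta$. If it contains $[\tau,\tau+\ell]$, then
$$
2\delta\ge f(\tau)+f(\tau+\ell)-2f(\tau+\ell/2)\ge2\ell^2 .
$$
Its length is therefore at most $\sqrt\delta$. Between two such intervals $f$ has a local maximum, which must exceed $\delta_0$. The intervals are thus separated by at least $\delta_0/\gamma$.

Within any unit interval, the set where $f\le\delta$ consequently has measure at most $(2+\gamma/\delta_0)\sqrt\delta$. Enlarging the constant covers $\delta>\delta_0/2$. ∎
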